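\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{hyp}[theorem]{Hypothesis}

\numberwithin{equation}{section}

\newcommand{\ad}{\mathop{{\rm ad}}\nolimits}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Im}{\mathop{{\rm Im}}\nolimits}
\renewcommand{\Re}{\mathop{{\rm Re}}\nolimits}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\nin}{\noindent}
\newcommand{\oline}{\overline}
\newcommand{\de}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ie}{\mathrm{i}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
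\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\sV}{{\tt V}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}

\title[Duality for holomorphic extensions via Cauchy transforms]
{Duality for holomorphic extensions of one-parameter groups via Cauchy transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{one-parameter group, analytic generator, Cauchy transform,
jump relation, KMS condition, standard subspace}

\subjclass[2020]{Primary 47D06; Secondary 22E45, 30E20, 46A20}

\begin{document}

\begin{abstract}
We give a short proof of the Duality Theorem of Belti\c t\u a and Neeb:
for a one-parameter group of exponential growth on a locally convex space,
holomorphic extension is compatible with passing to the antidual.
The extended orbit maps are written down as Cauchy integrals, so that neither
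the Phragm\'en--Lindel\"of Principle nor approximation by entire vectors is needed.
The argument also removes a biduality hypothesis from the theorem.
It describes the graphs of the extension operators by continuous linear equations,
from which we read off their closedness and the theorems of the same authors on
distribution vectors satisfying the KMS condition.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{Sect1}

Continuing the orbit maps of a one-parameter group $(U_t)_{t\in\R}$
on a complex locally convex space $\cY$ to horizontal strips produces a family
of unbounded operators $(U_z)_{z\in\C}$. Such operators occur throughout
modular theory, where the Kubo--Martin--Schwinger (KMS) condition takes the form
$U_{\pi\ie}y=Jy$ for an antilinear operator~$J$.
The same construction applies to the group $V_t:=U_t^\sharp$ on the antidual
space $\cY^\sharp_c$, which carries the topology of compact convergence.
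This note concerns the relation
\begin{equation}
\label{eq:main}
(U_z)^\sharp=V_{\oline z}\quad\mbox{ for }\quad z\in\C.
\end{equation}
Its substance is the inclusion $(U_z)^\sharp\subseteq V_{\oline z}$,
where a holomorphic function on a strip has to be produced from an
identity involving the single point~$z$.

For dual pairs of Banach spaces, the closedness of $U_z$ is due to
Cior\u anescu and Zsid\'o (\cite[Thm.~2.4]{CZ76}), and the duality relation
to Zsid\'o (\cite[Thm.~1.1]{Zs77}). For strongly continuous groups of isometries,
Kustermans gives a short proof of closedness by the Phragm\'en--Lindel\"of Principle
(\cite[Thm.~1.20]{Ku97}), and Daws derives duality from the closedness theorem
for weak-$*$-continuous groups (\cite{Da21}).
Belti\c t\u a and Neeb proved \eqref{eq:main} for groups of exponential growth
on sequentially complete locally convex spaces for which the canonical map
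$\gamma_c\colon\cY\to(\cY_c^\sharp)^\sharp$ is surjective.
This is their Duality Theorem (\cite[Thm.~4.6]{BN23}),
and we know of no other proof in this generality.

Their proof first obtains the density of $\cD(U_z)$ from a Gaussian operator calculus
and reduces to imaginary $z$ by the group law for complex parameters.
It then bounds matrix coefficients by the Phragm\'en--Lindel\"of Principle,
extends them by continuity from $\cD(U_z)$ to $\cY$, and finally uses equicontinuity and the
hypothesis on $\gamma_c$ to obtain an extension with values in~$\cY^\sharp_c$.
The closedness of $U_z$ takes a second argument of this kind (\cite[Thm.~4.11]{BN23}),
and the application to standard subspaces a third (\cite[Thm.~6.4]{BN23}).

We replace these arguments by one formula. Put
\[ K(w):=\frac{1}{2\pi\ie}\int_\R\frac{\ee^{-(t-w)^2}}{t-w}\,U_t\,\de t
\quad\mbox{ for }\quad w\in\C\setminus\R, \]
and let $\Im z>0$. Then $U_zx=y$ holds if and only if the function
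\begin{equation}
\label{eq:formula}
w\mapsto K(w)x-K(w-z)y
\end{equation}
vanishes \emph{outside} the strip $0\le\Im w\le\Im z$, and in this case its restriction to the
\emph{inside} of the strip is the extended orbit map of~$x$.
The same criterion holds for $V$. There the vanishing condition is just the
defining relation of the antidual operator, tested on the ranges of the operators $K(w)$.
This proves~\eqref{eq:main}. The density of $\cD(U_z)$ comes out as a consequence,
and the hypothesis on $\gamma_c$ is not needed.

The function theory behind \eqref{eq:formula} is classical.
Recognizing boundary values of holomorphic functions by the vanishing
of the exterior Cauchy integral is the idea of the Golubev--Privalov Theorem (\cite{Pr56}).
It rests on the Sokhotski--Plemelj jump relation (\cite{Mu53}), which we verify in the usual way,
by means of the Poisson kernel. The Cauchy kernel with a Gaussian factor is a standard tool
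for Fourier hyperfunctions (cf.~\cite{Ka70, Kr19}). Averaging against a holomorphic kernel
is the familiar smearing technique for producing vectors in $\cD(U_z)$
(\cite{Ku97, Da21, BN23}), and meromorphic kernels have been used to study the spectrum
of $U_\ie$ (see \cite{So06}). What we add is the use of these tools to describe the graphs of
$U_z$ and $V_z$, and the resulting proofs.

The paper is arranged in the following way.
Section~\ref{Sect2} fixes the definitions and lists the elementary facts that we use.
Section~\ref{Sect3} establishes three properties of the operators $K(w)$
(Proposition~\ref{prop:cauchy}); it contains all the estimates needed for \eqref{eq:main}.
In Section~\ref{Sect4} we deduce the Graph Lemma~\ref{lem:graph},
the Duality Theorem~\ref{thm:duality} and the closedness of~$U_z$ (Corollary~\ref{cor:closed}).
In Section~\ref{Sect5} we recover the three theorems of \cite[Sect.~6]{BN23} on the space
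$\cH^{-\infty}_{\rm KMS}$ of distribution vectors satisfying the KMS condition,
which enters the construction of nets of standard subspaces in \cite{FNO23}.
The results of \cite[Sect.~7]{BN23} on analytic vectors do not depend on
the Duality Theorem and are not discussed here.

\section{Holomorphic extensions and antiduals}
\label{Sect2}

This section recalls the setting of \cite{BN23}.
All locally convex spaces are complex and Hausdorff, and one-parameter groups consist of
continuous linear operators. For a locally convex space $\cY$ we use the following notation:
\begin{itemize}
\item $\cY^\sharp$ and $\cY^\sharp_c$ denote the continuous antilinear functionals on $\cY$,
with the topology of pointwise and of compact convergence, respectively.
We write $\la y,\eta\ra:=\eta(y)$.
\item $\cL(\cY)$ denotes the continuous linear operators on $\cY$, and
$\cL_c(\cY)$ is this space with the topology of compact convergence.
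\item $\cD(T)$ and $\Gamma(T)$ are the domain and the graph of an operator~$T$.
If $\cD(T)$ is dense in $\cY$, then $T^\sharp$ is the operator whose graph consists of all
$(\eta,\zeta)\in\cY^\sharp\times\cY^\sharp$ with $\la Ty,\eta\ra=\la y,\zeta\ra$
for every $y\in\cD(T)$.
\end{itemize}
For $T\in\cL(\cY)$, the operator $T^\sharp\colon\eta\mapsto\eta\circ T$ is continuous on both
$\cY^\sharp$ and~$\cY^\sharp_c$.

A function with values in a locally convex space $\cX$ is \emph{holomorphic}
if it is complex differentiable, and \emph{weakly holomorphic} if its compositions with
all continuous linear functionals are holomorphic. Holomorphic functions are continuous and weakly holomorphic.
For $z\in\C\setminus\R$, let $\cS_z$ be the open strip between the lines $\R$ and $z+\R$,
and let $\cO^w_\partial(\oline\cS_z,\cX)$ be the space of continuous functions
$\oline\cS_z\to\cX$ that are weakly holomorphic on~$\cS_z$.

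\begin{rem}
\label{rem:facts}
We shall use three elementary facts.
\begin{enumerate}[{\rm(i)}]
\item Two functions in $\cO^w_\partial(\oline\cS_z,\cX)$ that agree on $\R$ are equal.
To see this, compose their difference with a continuous linear functional and apply
Schwarz reflection and the Identity Theorem.
\item An equicontinuous net in $\cL(\cY)$ that converges pointwise to $T\in\cL(\cY)$
converges to $T$ in $\cL_c(\cY)$ (\cite[Prop.~32.5]{Tr67}).
\item Let $\cY$ be sequentially complete and let $f\colon\R\to\cY$ be continuous with
$\int_\R p(f(t))\,\de t<\infty$ for all continuous seminorms~$p$.
Then the improper Riemann integral of $f$ exists, commutes with continuous linear maps, and
satisfies $p\big(\int_\R f(t)\,\de t\big)\le\int_\R p(f(t))\,\de t$.
Indeed, the Riemann sums on $[-n,n]$, and then the integrals over these intervals, form Cauchy sequences.
\end{enumerate}
\end{rem}

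\begin{defn}
\label{def:ext}
Let $(W_t)_{t\in\R}$ be a one-parameter group on a locally convex space $\cX$ and $z\in\C\setminus\R$.
The domain $\cD(W_z)$ consists of those $x\in\cX$ whose orbit map $t\mapsto W_tx$
extends to a function $F_x\in\cO^w_\partial(\oline\cS_z,\cX)$.
This function is unique by Remark~\ref{rem:facts}(i), and we put $W_zx:=F_x(z)$.
\end{defn}

Replacing $(W_t)$ by the reversed group $(W_{-t})$ replaces $W_z$ by $W_{-z}$.
It therefore suffices to consider one sign of $\Im z$.

\begin{defn}
\label{def:growth}
A one-parameter group $(U_t)_{t\in\R}$ on a sequentially complete locally convex space $\cY$ has
\emph{exponential growth} if its orbit maps are continuous and, for every continuous seminorm $p$,
there are a continuous seminorm $q$ and a constant $B>0$ with
\begin{equation}
\label{eq:growth}
p(U_ty)\le\ee^{B|t|}q(y)\quad\mbox{ for }\quad t\in\R,\ y\in\cY.
\end{equation}
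Its \emph{antidual group} is given by $V_t:=U_t^\sharp$.
\end{defn}

\section{The Cauchy transform of a one-parameter group}
\label{Sect3}

Here we represent a group of exponential growth, and also its antidual group,
as the jump of a holomorphic operator function across the real axis.
The following terminology is borrowed from the theory of hyperfunctions.

\begin{defn}
\label{def:defining}
A \emph{defining function} for a one-parameter group $(W_t)_{t\in\R}$ on a locally convex space $\cX$
is a map $K\colon\C\setminus\R\to\cL(\cX)$ with the following properties, for all $x\in\cX$ and $a\in\R$:
\begin{itemize}
\item[\rm(D1)] The function $w\mapsto K(w)x$ is holomorphic on $\C\setminus\R$.
\item[\rm(D2)] $W_aK(w)=K(w)W_a=K(w+a)$ for $w\in\C\setminus\R$.
\item[\rm(D3)] $K(w)x-K(\oline w)x\to W_ax$ as $w\to a$ with $\Im w>0$.
\end{itemize}
\end{defn}

\begin{prop}
\label{prop:cauchy} {\rm(Cauchy transform)}
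Let $(U_t)_{t\in\R}$ have exponential growth on $\cY$ and put $k(u):=\ee^{-u^2}/(2\pi\ie u)$. Then
\[ K(w)y:=\int_\R k(t-w)\,U_ty\,\de t \]
is a defining function for $U$, and $L(w):=-K(\oline w)^\sharp$
is a defining function for $V$, both on $\cY^\sharp_c$ and on $\cY^\sharp$.
\end{prop}

\begin{proof}
We first treat $K$, and we prove (D1) and (D3) in the topology of $\cL_c(\cY)$.
Let $p,q,B$ be as in \eqref{eq:growth}.
If $\varphi\colon\R\to\C$ is continuous with $|\varphi(t)|\le M\ee^{-t^2/2}$, then
Remark~\ref{rem:facts}(iii) yields an operator $U(\varphi)\in\cL(\cY)$ with
\begin{equation}
\label{eq:bound}
U(\varphi)y=\int_\R\varphi(t)U_ty\,\de t,\qquad
p(U(\varphi)y)\le Mq(y)\int_\R\ee^{B|t|-t^2/2}\,\de t.
\end{equation}

\nin(D1) For $w$ in a closed disc $D\subseteq\C\setminus\R$, the values of $k,k',k''$ at $t-w$
are bounded by $M\ee^{-t^2/2}$, with $M$ depending only on~$D$.
Hence $K(w)\in\cL(\cY)$, and for $v\ne w$ in $D$, Taylor's formula gives
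\[ \Big|\frac{k(t-v)-k(t-w)}{v-w}+k'(t-w)\Big|\le M|v-w|\,\ee^{-t^2/2}. \]
By \eqref{eq:bound}, $K$ is therefore holomorphic as a map into $\cL_c(\cY)$.

\nin(D2) This follows by translating the variable of integration.

\nin(D3) For $0<\eps\le1$ we have
\[ k(t-\ie\eps)-k(t+\ie\eps)
=\frac1\pi\Im\frac{\ee^{-(t-\ie\eps)^2}}{t-\ie\eps}
=\frac{\eps}{\pi(t^2+\eps^2)}\,m_\eps(t), \]
where
\[ m_\eps(t):=\ee^{\eps^2-t^2}\Big(\cos(2\eps t)+\frac t\eps\sin(2\eps t)\Big),
\qquad |m_\eps(t)|\le\ee^{1-t^2}(1+2t^2). \]
For $w=r+\ie\eps$ with $r\in\R$, the substitution $t=\eps s$ thus leads to
\begin{equation}
\label{eq:poisson}
K(w)y-K(\oline w)y=\int_\R m_\eps(\eps s)\,U_{r+\eps s}y\ \frac{\de s}{\pi(1+s^2)},
\end{equation}
an integral with respect to a probability measure.
By \eqref{eq:growth} and the bound on $m_\eps$, there is a constant $C$ with
\[ p\big(m_\eps(t)U_{r+t}y\big)\le Cq(y)\quad\mbox{ for }\quad
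t\in\R,\ |r-a|\le1,\ 0<\eps\le1,\ y\in\cY. \]
So the operators $K(w)-K(\oline w)$ are equicontinuous for $w$ near~$a$.
For fixed $s$ we have $m_\eps(\eps s)\to1$ and $U_{r+\eps s}y\to U_ay$ as $w\to a$.
Dominated convergence, applied to the scalar functions
$s\mapsto p(m_\eps(\eps s)U_{r+\eps s}y-U_ay)$, shows that \eqref{eq:poisson} tends to $U_ay$.
By Remark~\ref{rem:facts}(ii), $K(w)-K(\oline w)\to U_a$ in $\cL_c(\cY)$.

Now let $\eta\in\cY^\sharp$. The map $\cL_c(\cY)\to\cY^\sharp_c$, $T\mapsto T^\sharp\eta$,
is continuous and antilinear. Hence $w\mapsto L(w)\eta$ is holomorphic, and
\[ L(w)\eta-L(\oline w)\eta=\big(K(w)-K(\oline w)\big)^\sharp\eta\to V_a\eta. \]
Both assertions hold in $\cY^\sharp_c$, hence also in $\cY^\sharp$.
Property (D2) for $L$ is the antidual of (D2) for~$K$.
\end{proof}

\section{Graphs and duality}
\label{Sect4}

From now on we need only the properties (D1)--(D3).
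They determine the graphs of the extension operators (Lemma~\ref{lem:graph}).
Applied to $V$, this description yields the Duality Theorem, and applied to $U$,
it yields closedness. No completeness is assumed in the lemma.

\begin{lem}
\label{lem:graph} {\rm(Graph Lemma)}
Let $K$ be a defining function for $(W_t)_{t\in\R}$ on $\cX$, and let $\Im z>0$.
A pair $(x,y)\in\cX\times\cX$ belongs to $\Gamma(W_z)$ if and only if
\begin{equation}
\label{eq:graph}
K(w)x=K(w-z)y\quad\mbox{ for all }\quad w\in\C\setminus\oline\cS_z.
\end{equation}
In this case $W_wx=K(w)x-K(w-z)y$ for $w\in\cS_z$.
\end{lem}

\begin{proof}
Let $(x,y)\in\Gamma(W_z)$ and $w\notin\oline\cS_z$.
Then $w-z+u\notin\R$ for $u\in\oline\cS_z$, so that both
$u\mapsto K(w-z+u)x$ and $u\mapsto K(w-z)F_x(u)$ belong to $\cO^w_\partial(\oline\cS_z,\cX)$.
They agree on $\R$ by (D2), hence at $u=z$. This is~\eqref{eq:graph}.

Conversely, assume \eqref{eq:graph}. The function
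\[ F(w):=K(w)x-K(w-z)y \]
is holomorphic off the boundary of $\cS_z$ and vanishes outside $\oline\cS_z$.
We may therefore subtract its values at mirror points: for $w\in\cS_z$
we have $F(\oline w)=0$ and $F(z+w)=0$, so that
\begin{align*}
F(w)&=\big(K(w)-K(\oline w)\big)x-\big(K(w-z)-K(\oline w-z)\big)y,\\
F(z+\oline w)&=\big(K(w)-K(\oline w)\big)y-\big(K(w+z)-K(\oline w+z)\big)x.
\end{align*}
Let $w\to a\in\R$. The second term in each line tends to $0$ by (D1), because $a\pm z\notin\R$.
The first terms tend to $W_ax$ and $W_ay$ by (D3).
Thus $F\vert_{\cS_z}$ has the limit $W_ax$ at $a$ and the limit $W_ay$ at $z+a$.
Having a limit at every boundary point, it extends continuously to $\oline\cS_z$.
The extension restricts to the orbit map of $x$ on $\R$ and takes the value $y$ at~$z$.
\end{proof}

As $L$ is a defining function for $V$ on both $\cY^\sharp_c$ and $\cY^\sharp$, the lemma shows that
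these two topologies lead to the same operators~$V_z$.

\begin{theorem}
\label{thm:duality} {\rm(Duality Theorem)}
Let $(U_t)_{t\in\R}$ be a one-parameter group of exponential growth on a sequentially complete
locally convex space~$\cY$. Then, for every $z\in\C$, the operator $U_z$ is densely defined and
\[ (U_z)^\sharp=V_{\oline z}. \]
\end{theorem}

\begin{proof}
For real $z$ there is nothing to prove. Reversing the group if necessary, it suffices to treat
the operators $U_{\oline z}$ and $V_z$ with $\Im z>0$. We claim that, for $\eta,\zeta\in\cY^\sharp$,
\begin{equation}
\label{eq:claim}
(\eta,\zeta)\in\Gamma(V_z)\iff
(\forall y\in\cD(U_{\oline z}))\quad\la U_{\oline z}y,\eta\ra=\la y,\zeta\ra.
\end{equation}
If $(\eta,\zeta)\in\Gamma(V_z)$ and $y\in\cD(U_{\oline z})$, then
$u\mapsto\la F_y(\oline u),\eta\ra$ and $u\mapsto\la y,F_\eta(u)\ra$
belong to $\cO^w_\partial(\oline\cS_z,\C)$. They agree on $\R$, hence at $u=z$.

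Conversely, suppose that the right hand side of \eqref{eq:claim} holds.
Let $w\notin\oline\cS_z$ and $v\in\cY$. By (D1) and (D2), the function $u\mapsto K(\oline w-\oline z+u)v$
extends the orbit map of $y:=K(\oline w-\oline z)v$ to $\oline\cS_{\oline z}$.
Hence $y\in\cD(U_{\oline z})$ with $U_{\oline z}y=K(\oline w)v$, and we obtain
\[ \la K(\oline w)v,\eta\ra=\la K(\oline w-\oline z)v,\zeta\ra. \]
Since $v$ is arbitrary, this says that $L(w)\eta=L(w-z)\zeta$.
The Graph Lemma now gives $(\eta,\zeta)\in\Gamma(V_z)$, which proves \eqref{eq:claim}.

If $\zeta$ vanishes on $\cD(U_{\oline z})$, then \eqref{eq:claim} yields $\zeta=V_z0=0$.
So $\cD(U_{\oline z})$ is dense by the Hahn--Banach Theorem, and \eqref{eq:claim} states that
$(U_{\oline z})^\sharp=V_z$.
\end{proof}

The next corollary contains \cite[Prop.~4.9, Thm.~4.11]{BN23}, again without the hypothesis on~$\gamma_c$.
We identify $\cY$ with the antidual of the weak-$*$ space $\cY^\sharp$ by $y\mapsto\oline{\la y,\cdot\ra}$.

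\begin{cor}
\label{cor:closed} {\rm(Closedness)}
In the setting of Theorem~\ref{thm:duality}, the operator $U_z$ is closed,
$\cD(V_{\oline z})$ is weak-$*$ dense, and $(V_{\oline z})^\sharp=U_z$.
\end{cor}

\begin{proof}
We may assume that $\Im z>0$. The equations \eqref{eq:graph} are continuous in $(x,y)$, so $\Gamma(U_z)$ is closed.
It is thus the common kernel of the continuous antilinear functionals that vanish on it.
By Theorem~\ref{thm:duality}, this means
\[ (x,y)\in\Gamma(U_z)\iff
(\forall\eta\in\cD(V_{\oline z}))\quad\la y,\eta\ra=\la x,V_{\oline z}\eta\ra. \]
The case $x=0$ shows that $\cD(V_{\oline z})$ is weak-$*$ dense, and then the equivalence states
that $(V_{\oline z})^\sharp=U_z$.
\end{proof}

\section{Applications to the KMS condition}
\label{Sect5}

We finally turn to unitary representations of Lie groups.
The Graph Lemma expresses the KMS condition by one and the same system of equations
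for smooth vectors, for Hilbert space vectors and for distribution vectors.
This makes it easy to compare the three spaces of solutions (Theorem~\ref{thm:kms}).

\begin{hyp}
\label{hyp}
The following data are fixed in this section:
\begin{itemize}
\item $(U,\cH)$ is a unitary representation of a finite-dimensional Lie group with Lie algebra $\g$.
The scalar product is antilinear in its first argument. We fix $h\in\g$ and write
$U_t:=U(\exp th)=\ee^{t\partial U(h)}$.
\item $\cH^\infty$ is the Fr\'echet space of smooth vectors. Its topology is the coarsest one making all maps
$\de U(x_1)\cdots\de U(x_n)\colon\cH^\infty\to\cH$, $n\ge0$, $x_j\in\g$, continuous (cf.~\cite{Go69}).
With $\cH^{-\infty}:=(\cH^\infty)^\sharp$, the scalar product gives inclusions
$\cH^\infty\subseteq\cH\subseteq\cH^{-\infty}$.
\item $U_t^\infty$ is the restriction of $U_t$ to $\cH^\infty$, and $U_t^{-\infty}:=(U^\infty_{-t})^\sharp$
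is its extension to $\cH^{-\infty}$.
\item $J$ is an antilinear isometric involution of $\cH$ that commutes with all $U_t$ and preserves $\cH^\infty$.
It is continuous on $\cH^\infty$ by the Closed Graph Theorem, and
$\la\xi,J\eta\ra:=\oline{\la J\xi,\eta\ra}$ extends it to a weak-$*$-continuous operator on $\cH^{-\infty}$.
\item $\sV:=\{\xi\in\cD(\Delta^{1/2})\colon\Delta^{1/2}\xi=J\xi\}$ is the standard subspace
associated with $J$ and $\Delta:=\ee^{2\pi\ie\partial U(h)}$.
\end{itemize}
If $\cX$ is one of the spaces $\cH^\infty$, $\cH$, $\cH^{-\infty}$, and $W$ is the corresponding one-parameter group,
we put
\[ \cX_{\rm KMS}:=\{\xi\in\cD(W_{\pi\ie})\colon W_{\pi\ie}\xi=J\xi\}. \]
\end{hyp}

The following lemma collects known facts (see \cite[Sect.~5]{BN23}, \cite[Prop.~2.1]{NOO21} and
\cite[Sect.~3]{NO17}, respectively). We include the short arguments.

\begin{lem}
\label{lem:standard}
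The following assertions hold:
\begin{enumerate}[{\rm(i)}]
\item $(U^\infty_t)_{t\in\R}$ has exponential growth.
\item $\cH_{\rm KMS}=\sV$.
\item If $\xi\in\cH$ and $\la\xi,\sV\ra\subseteq\R$, then $J\xi\in\sV$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For $\xi\in\cH^\infty$ we have
\[ \de U(x_1)\cdots\de U(x_n)U_t\xi
=U_t\,\de U(\ee^{-t\ad h}x_1)\cdots\de U(\ee^{-t\ad h}x_n)\xi. \]
The right hand side is continuous in $t$, because multilinear maps on $\g$ are continuous.
So the orbit maps in $\cH^\infty$ are continuous. For any norm on $\g$, the seminorms
$p_n(\xi):=\sup_{\|x_j\|\le1}\|\de U(x_1)\cdots\de U(x_n)\xi\|$
define the topology of $\cH^\infty$, and the same identity gives
$p_n(U_t\xi)\le\ee^{n\|\ad h\|\,|t|}p_n(\xi)$.

\nin(ii) For $\xi\in\cD(\Delta^{1/2})$, the Spectral Theorem shows that $w\mapsto\ee^{w\partial U(h)}\xi$
belongs to $\cO^w_\partial(\oline\cS_{\pi\ie},\cH)$. Thus $\Delta^{1/2}\subseteq U_{\pi\ie}$.
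For $\xi,\eta\in\cD(U_{\pi\ie})$, the identity $\la F_\xi(-\oline w),\eta\ra=\la\xi,F_\eta(w)\ra$ extends from
$\R$ to $w=\pi\ie$, so $U_{\pi\ie}$ is symmetric.
As $\Delta^{1/2}$ is selfadjoint, it follows that $U_{\pi\ie}=\Delta^{1/2}$.

\nin(iii) Since $J\Delta^{1/2}J=\Delta^{-1/2}$, the operator $J\Delta^{1/2}$ is an antilinear involution of
$\cD(\Delta^{1/2})$, whence $\cD(\Delta^{1/2})=\sV+\ie\sV$. For $v\in\sV$ we have
\[ \la J\xi,\Delta^{1/2}v\ra=\la J\xi,Jv\ra=\oline{\la\xi,v\ra}=\la\xi,v\ra. \]
By linearity, the outer terms agree for all $v\in\cD(\Delta^{1/2})$.
Hence $J\xi\in\cD(\Delta^{1/2})$ and $\Delta^{1/2}J\xi=\xi$.
\end{proof}

We can now prove \cite[Thms.~6.2, 6.4 and 6.5]{BN23}.

\begin{theorem}
\label{thm:kms}
Under Hypothesis~\ref{hyp}, the following assertions hold:
\begin{enumerate}[{\rm(i)}]
\item $\cH^{-\infty}_{\rm KMS}$ is the annihilator of $(U^\infty_{\pi\ie}-J)\cD(U^\infty_{\pi\ie})$
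for the pairing $\Re\la\cdot,\cdot\ra$. In particular, it is weak-$*$ closed.
\item $\cH^{-\infty}_{\rm KMS}\cap\cH=\sV$ and $\sV\cap\cH^\infty=\cH^\infty_{\rm KMS}$.
\item $\sV$ is weak-$*$ dense in $\cH^{-\infty}_{\rm KMS}$.
\end{enumerate}
\end{theorem}

\begin{proof}
We apply Sections~\ref{Sect3} and \ref{Sect4} to the group $(U^\infty_{-t})_{t\in\R}$, whose antidual group is
$(U^{-\infty}_t)_{t\in\R}$. For $z=-\pi\ie$, the Duality Theorem reads
\begin{equation}
\label{eq:dualpi}
(U^\infty_{\pi\ie})^\sharp=U^{-\infty}_{\pi\ie}.
\end{equation}

\nin(i) By \eqref{eq:dualpi}, $\eta\in\cH^{-\infty}_{\rm KMS}$ means that
$\la U^\infty_{\pi\ie}\xi,\eta\ra=\oline{\la J\xi,\eta\ra}$ for all $\xi\in\cD(U^\infty_{\pi\ie})$.
Both sides are antilinear functions of $\xi$, so they are equal if and only if their real parts are.

\nin(ii) As $\oline{k(u)}=-k(\oline u)$, the defining function $L$ for $U^{-\infty}$ satisfies
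\[ \la\xi,L(w)\eta\ra=\int_\R k(t-w)\la\xi,U_t^{-\infty}\eta\ra\,\de t
\quad\mbox{ for }\quad\xi\in\cH^\infty,\ \eta\in\cH^{-\infty}. \]
Its restrictions to $\cH$ and $\cH^\infty$ are therefore the Cauchy transforms of the groups $(U_t)$ and $(U^\infty_t)$,
both of which have exponential growth. For each of the three spaces $\cX$, the Graph Lemma thus gives
\[ \cX_{\rm KMS}=\{\eta\in\cX\colon
(\forall w\notin\oline\cS_{\pi\ie})\ L(w)\eta=L(w-\pi\ie)J\eta\}. \]
These equations do not depend on $\cX$, and $\cH_{\rm KMS}=\sV$ by Lemma~\ref{lem:standard}(ii).

\nin(iii) Every weak-$*$-continuous real linear functional on $\cH^{-\infty}$ has the form $\Im\la\xi,\cdot\ra$ with
$\xi\in\cH^\infty$. Suppose that it vanishes on $\sV$.
By Lemma~\ref{lem:standard}(iii) and part~(ii), we have $J\xi\in\cH^\infty_{\rm KMS}$, that is,
$U^\infty_{\pi\ie}J\xi=\xi$. For $\eta\in\cH^{-\infty}_{\rm KMS}$, it follows from \eqref{eq:dualpi} that
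\[ \la\xi,\eta\ra=\la U^\infty_{\pi\ie}J\xi,\eta\ra=\la J\xi,J\eta\ra=\oline{\la\xi,\eta\ra}. \]
So the functional vanishes on $\cH^{-\infty}_{\rm KMS}$, and the Hahn--Banach Theorem completes the proof.
\end{proof}

\end{document}
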